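\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}\ }{\hfill$\square$\par\medskip}
\begin{document}
\title{Subgraph thresholds in uniform random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting probability that a uniform random planar graph with $n$ vertices and $m$ edges contains a given subgraph, including the case $\frac mn\to1$ left open by Dowden. A connected planar graph $H$ with $r=e(H)-|H|+1\ge2$ appears when $m-n$ has order $n^{1-2/(3r)}$, and we obtain a Poisson law with an explicit mean throughout this window. We also show that $3$-colourability is lost when $m-n$ has order $n^{7/9}$, again with an exact limit. The results hold on every fixed orientable surface.
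\end{abstract}

\section{Introduction}

Write $\mathcal P(n,m)$ for the class of simple planar graphs with vertex set $\{1,\ldots,n\}$ and $m=m(n)$ edges, and $P_{n,m}$ for a uniformly random member of it. A basic question about any random graph is which small subgraphs it contains. McDiarmid, Steger and Welsh~\cite{msw} proved that a random planar graph with no restriction on its number of edges contains each fixed planar graph a.a.s.\ (that is, with probability tending to $1$). The same was shown for $P_{n,\lfloor an\rfloor}$ with $1<a<3$ in~\cite{ger}, and Gim\'enez and Noy~\cite{gim} enumerated the graphs in that range.

Dowden~\cite{dowejc} considered general $m(n)$ with $\liminf\frac mn>0$. For connected planar $H$, he determined whether the probability of having $H$ as a component, or as a subgraph, tends to $0$, tends to $1$, or stays away from both. One case was left open. If $H$ is multicyclic, meaning that $e(H)>|H|$, then a.a.s.\ there is no copy of $H$ when $\limsup\frac mn<1$, and there is one when $\liminf\frac mn>1$. For $\frac mn\to1$ only partial results were obtained (\cite{dow}, Theorems 68 and 70). The problem was raised again, for all orientable surfaces, by Dowden, Kang and Spr\"ussel (\cite{dks}, Section 9).

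Other features of this region have since been studied. Kang and \L uczak~\cite{kl} found a phase transition in the component structure at $m=n+O(n^{3/5})$, and their analysis reaches $m=n+o(n^{2/3})$. Kang, Mo\ss hammer and Spr\"ussel~\cite{kms} extended it to surfaces and to $m=n+o(n(\ln n)^{-2/3})$. Kang and Missethan found the local limit in that range~\cite{kmloc}, and studied cycles when $m\sim\frac n2$~\cite{kmcyc}.

In this paper, we settle the open case, with no restriction on how $\frac mn$ approaches $1$. For a connected graph $H$, put $r(H)=e(H)-|H|+1$, and let $\aut(H)$ be the number of automorphisms. Suppose that $H$ is planar with minimum degree at least two, that $r=r(H)\ge2$, and that $m=n+(c+o(1))n^{1-2/(3r)}$ with $c>0$. We shall show that
\begin{equation}\label{headline}
\Pb[P_{n,m}\text{ contains }H]\to1-\exp\left(-\frac{|H|}{\aut(H)}\,54^r\left(\frac{3c}{79}\right)^{3r/2}\right).
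\end{equation}
In fact, we find the limit for every planar $H$, connected or not, whenever $\frac mn\to a\in(0,1]$. If $m=o(n)$, then the Erd\H os--R\'enyi graph $G_{n,m}$ is a.a.s.\ a forest, so the classical theory applies. If $\liminf\frac mn>1$, then the limit is $1$ by~\cite{dowejc}. Hence, by passing to subsequences, the subgraph problem is now solved for all $m(n)$.

All of our answers depend on one parameter. Let $\gamma=79^{3/4}/54^{1/2}$. For $m\le\frac n2$ put $y=y(n,m)=2m/n^2$, and for $m>\frac n2$ let $y$ be the unique positive solution of
\begin{equation}\label{ydef}
m=n+\frac n3(\gamma^2y)^{2/3}-\frac1{2y}.
\end{equation}
The main step is to prove that $|\mathcal P(n,m-1)|/|\mathcal P(n,m)|\sim y$. Counting arguments then show that the expected number of copies of $H$ has order $ny^{r(H)}$.

Section~\ref{ker} contains the facts that we need about kernels. We prove the ratio estimate for $a=1$ in Section~\ref{rat1}, and for $a<1$ in Section~\ref{rat2}. It is applied to components in Section~\ref{cpt} and to subgraphs in Section~\ref{sub}. Section~\ref{col} deals with colourings and surfaces.

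Table~\ref{tab} shows what the main result, Theorem~\ref{main}, gives for connected planar graphs of minimum degree at least two.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $H=C_k$ & $r=r(H)\ge2$\\ \hline
$\frac mn\to a\in(0,\frac12]$ & $1-\exp\big(-\frac{(2a)^k}{2k}\big)$ & $0$\\ \hline
$\frac mn\to a\in[\frac12,1)$ & $1-\exp\big(-\frac1{2k}-\frac{2a-1}{4(1-a)}\big)$ & $0$\\ \hline
 & & $0$ if $m\le n+o(n^{1-2/(3r)})$\\
$\frac mn\to1$ & $1$ & (\ref{headline}) if $m-n\sim cn^{1-2/(3r)}$\\
 & & $1$ if $m=n+\omega(n^{1-2/(3r)})$\\ \hline
$\liminf\frac mn>1$ (see \cite{dowejc}) & $1$ & $1$\\ \hline
\end{tabular}
\caption{The limit of $\Pb[P_{n,m}\text{ contains }H]$.}\label{tab}
\end{table}

Throughout, $p(n,m)=|\mathcal P(n,m)|$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Asymptotic statements hold along arbitrary sequences of pairs $(n,m)$ with $n\to\infty$ that satisfy the stated conditions. When $\frac mn\to a\in(0,1]$, we write
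\[
d=\min\{2a,1\},\qquad\beta=\max\{2a-1,0\},\qquad\rho=de^{-d}.
\]

\section{Kernels \& Pendant Loops}\label{ker}

In this section, we recall the decomposition of sparse graphs used in~\cite{jklp,kl,kms}, and show that the number of loops in a kernel is tightly concentrated. These loops will later allow us to measure the effect of deleting one edge.

The \emph{excess} of a multigraph is its number of edges minus its number of vertices. A component is \emph{complex} if its excess is positive, and the \emph{complex part} of a graph is the union of its complex components. The \emph{core} of a graph is its largest subgraph of minimum degree at least two. The \emph{kernel} of a graph is obtained from the core of its complex part by suppressing all vertices of degree two. A graph is planar if and only if its kernel is.

\begin{Definition}
By a \emph{kernel} we mean a planar multigraph $K$ of minimum degree at least three, taken up to isomorphism. Its \emph{weight} is $1/\aut(K)$, where automorphisms act on half-edges. If $K$ has excess $\ell$, then its \emph{deficiency} is $\df(K)=2\ell-|K|$, so that $e(K)=3\ell-\df(K)$. A loop is \emph{pendant} if its vertex has degree three and its component has excess at least two. We let $\lambda(K)$ denote the number of pendant loops.
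\end{Definition}

Let $c_\ell$ be the total weight of the cubic kernels of excess $\ell$. Then $(2\ell)!\,c_\ell$ is the number of labelled cubic planar multigraphs on $2\ell$ vertices, each weighted by the compensation factor of~\cite{jklp}. The following is the only result on planar enumeration that we shall use.

\begin{Proposition}[\cite{fkms}, Theorem 1.2]\label{cubic}
There is a constant $C>0$ such that $c_\ell\sim C\ell^{-7/2}\gamma^{2\ell}$. In particular, $c_\ell=\gamma^{2\ell+o(\ell)}$.
\end{Proposition}

Put $\lambda_0=\frac3{2\gamma^2}$, and call a kernel of excess $\ell$ \emph{$\delta$-atypical} if $|\lambda(K)-\lambda_0\ell|\ge\delta\lambda_0\ell$. The next proof combines loop insertion, which is also used in~\cite{kmcyc}, with a growth constant argument of the kind used for appearances in~\cite{msw}.

\begin{Lemma}\label{loops}
For each $\delta\in(0,1)$, the $\delta$-atypical cubic kernels of excess $\ell$ have total weight at most $\gamma^{2\ell}e^{-\Omega(\ell)}$.
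\end{Lemma}
\begin{pf}
Given a cubic kernel with a marked edge, subdivide that edge, and join the new vertex to a second new vertex carrying a loop. This is a bijection from cubic kernels of excess $j\ge1$ with a marked edge to cubic kernels of excess $j+1$ with a marked pendant loop. It doubles the number of automorphisms of the marked object, since the new loop can be reversed. It changes $\lambda$ by at most $3$.

Let $s=\lfloor\delta\lambda_0\ell/6\rfloor$. Let $A_i$ be the weight of the cubic kernels of excess $\ell+i$ with $\lambda\le(1-\delta)\lambda_0\ell+3i$. Let $B_i$ be the weight of those of excess $\ell-i$ with $\lambda\ge(1+\delta)\lambda_0\ell-3i$. For $0\le i<s$, the bijection gives
\[
\tfrac32\ell A_i\le(1-\tfrac\delta2)\lambda_0\ell A_{i+1}
\qquad\text{and}\qquad
(1+\tfrac\delta2)\lambda_0\ell B_i\le\tfrac32\ell B_{i+1}.
\]
Hence $A_0\le(1-\frac\delta2)^s\gamma^{-2s}c_{\ell+s}$ and $B_0\le(1+\frac\delta2)^{-s}\gamma^{2s}c_{\ell-s}$. Now apply Proposition~\ref{cubic}.
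\end{pf}

We pass to general kernels by contracting edges, as in~\cite{kl}.

\begin{Lemma}\label{kernels}
For all $\ell\ge1$ and $\epsilon>0$,
\[
\sum_{K\text{ of excess }\ell}\frac{\epsilon^{\df(K)}}{\aut(K)}\le(1+\epsilon)^{3\ell}c_\ell.
\]
Moreover, for each $\delta\in(0,1)$ there is a $c>0$ such that the $\delta$-atypical kernels contribute at most $\gamma^{2\ell}e^{-c\ell}$ to this sum, for all sufficiently small $\epsilon$ and sufficiently large $\ell$.
\end{Lemma}
\begin{pf}
Embed $K$, and split each vertex of degree greater than three into a tree of vertices of degree three, respecting the cyclic order of its half-edges. We obtain a cubic kernel $K'$ and a set $F$ of $\df(K)$ edges whose contraction gives $K$. Note that $|\lambda(K)-\lambda(K')|\le2\df(K)$.

An automorphism of $(K',F)$ induces one of $K$. It is also determined by the induced automorphism, because an automorphism of a tree is determined by its action on the leaves. Thus $1/\aut(K)\le1/\aut(K',F)$. For a given $K'$, the pairs $(K',F)$ with $|F|=j$ have total weight at most $\binom{3\ell}j/\aut(K')$. Summing over $j$ and $K'$ proves the first claim.

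If $K$ is $\delta$-atypical and $\df(K)\le\delta\lambda_0\ell/4$, then $K'$ is $\frac\delta2$-atypical. By Lemma~\ref{loops}, such kernels contribute at most $(1+\epsilon)^{3\ell}\gamma^{2\ell}e^{-\Omega(\ell)}$. The kernels of larger deficiency contribute at most $8^\ell\epsilon^{\delta\lambda_0\ell/4}c_\ell$. Both bounds are of the required form when $\epsilon$ is small.
\end{pf}

\section{Ratios I: The Case $m/n\to1$}\label{rat1}

We now compare $p(n,m)$ with its neighbouring values when $\frac mn\to1$. We shall estimate $p(n,m)$ only roughly, but well enough to identify the typical structure of $P_{n,m}$. That structure determines the expected numbers of leaves and of pendant triangles, and these two expectations give the ratios.

We first record some properties of $y$.

\begin{Lemma}\label{yfacts}
Let $\frac mn\to a\in(0,1]$. Then $y\to0$, $\frac d{ny}\to1-\beta$, and $y(n+i,m+j)\sim y(n,m)$ for all fixed integers $i,j$. If $m=n+t$ and $t/n^{3/5}\to\infty$, then $y\sim54\left(\frac{3t}{79n}\right)^{3/2}$.
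\end{Lemma}
\begin{pf}
If $a<1$ and $m>\frac n2$, then (\ref{ydef}) gives $y=O(1/n)$, and hence $y\sim\frac1{2(n-m)}$. The claims for $a<1$ follow.

Let $a=1$. The right-hand side of (\ref{ydef}) increases with $y$. Evaluating it at $\delta$ and at $\frac1{\delta n}$, for any fixed $\delta>0$, shows that $y\to0$ and $ny\to\infty$. Multiplying $y$ by $1\pm\delta$ changes it by $\Omega(1/y)\to\infty$, whereas bounded changes to $n$ and $m$ disturb the equation by $O(1)$. This proves the third claim. Finally, if $t>0$ then $y\ge\gamma^{-2}(3t/n)^{3/2}$. So $1/y=o(t)$ when $t/n^{3/5}\to\infty$, and the last claim follows from (\ref{ydef}).
\end{pf}

Next we set up the counting. Let $T(z)=ze^{T(z)}$ and $U=T-T^2/2$ be the exponential generating functions of rooted and unrooted trees, so that $zU'=T$, $T(1/e)=1$ and $U(1/e)=\frac12$. Let $Q_\ell$ be the exponential generating function of planar graphs of excess $\ell$ whose components are all complex, with $Q_0=1$.

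Suppose that a graph in $\mathcal P(n,m)$ has a complex part of order $q$ and excess $\ell$. Then it has exactly $k=n-m+\ell$ tree components. At most $j^j\le j!\,e^j$ graphs on $j$ given vertices have only unicyclic components, since these can be oriented with all out-degrees equal to one. Hence the number of graphs with given $q$ and $\ell$ is at most
\begin{equation}\label{split}
n!\,[z^q]Q_\ell\sum_ie^{n-q-i}[z^i]\frac{U^k}{k!}\le n!\,e^{n-q}\frac{2^{-k}}{k!}[z^q]Q_\ell.
\end{equation}
For lower bounds, note that $(2U(z/e))^k$ is a probability generating function with mean $2k$. By Markov's inequality, it gives mass at least $\frac1{2k+1}$ to $\{0,\ldots,2k\}$. Therefore
\begin{equation}\label{forest}
[z^u]U^k\ge e^u2^{-k}(2k+1)^{-2}\quad\text{for some }u\le2k.
\end{equation}

A complex part with kernel $K$ is built by placing a rooted tree at each vertex of $K$ and a sequence of rooted trees along each edge. Every simple graph obtained arises in exactly $\aut(K)$ ways, and each loop must be subdivided at least twice. So, writing $\lambda=\lambda(K)$, the generating function of these graphs is bounded coefficientwise by
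\begin{equation}\label{gf}
\frac{T^{|K|}}{\aut(K)}\left(\frac1{1-T}\right)^{e(K)-\lambda}\left(\frac{T^2}{1-T}\right)^\lambda.
\end{equation}
For $0<\epsilon\le\frac12$, evaluate this at $z=(1-\epsilon)e^{\epsilon-1}$, where $T=1-\epsilon$. We get
\begin{equation}\label{upper}
[z^q]Q_\ell\le\exp\left(q+\tfrac12q\epsilon^2+O(q\epsilon^3)\right)\epsilon^{-3\ell}\sum_{K\text{ of excess }\ell}\frac{\epsilon^{\df(K)}}{\aut(K)}.
\end{equation}
Taking $\epsilon=\sqrt{\ell/(8n)}$ and using Lemma~\ref{kernels}, we find a constant $C$ such that
\begin{equation}\label{crude}
[z^q]Q_\ell\le e^q(Cn/\ell)^{3\ell/2}\quad\text{for }q\le n\text{ and }0\le\ell\le2n,
\end{equation}
where the last factor is $1$ if $\ell=0$.

For a given graph, let $q$ and $\ell$ be as above, let $s$ be the order of the core of the complex part, and let $\lambda$ be the number of pendant loops in the kernel. Let $2\lambda+\sigma$ be the total number of core vertices that subdivide these loops. Put
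\[
\ell_0=\frac n3(\gamma^2y)^{2/3}\qquad\text{and}\qquad k_0=\frac1{2y},
\]
so that $m-n=\ell_0-k_0$. When $\frac mn\to1$, Lemma~\ref{yfacts} shows that $\ell_0$ and $k_0$ are $o(n)$ and that $\ell_0=\omega(n^{1/3})$. In particular, polynomial factors in $n$ are $e^{o(\ell_0)}$.

\begin{Lemma}\label{typical}
Let $\frac mn\to1$ and fix $\delta\in(0,\frac12)$. With probability $1-e^{-\Omega(\ell_0)}$, the graph $P_{n,m}$ has $s\le\delta n$, and each of
\[
\frac\ell{\ell_0},\qquad\frac qn,\qquad\frac\lambda{\lambda_0\ell},\qquad\frac\sigma\lambda\sqrt{\frac{3\ell}n}
\]
lies within $\delta$ of $1$.
\end{Lemma}
\noindent\textbf{Sketch of Proof}
Graphs with cubic kernels give a lower bound on $p(n,m)$ that matches the largest of the bounds (\ref{split}) up to a factor $e^{o(\ell_0)}$. Each deviation from the stated values lowers (\ref{split}) by a factor $e^{-\Omega(\ell_0)}$.
\medskip

\begin{pf}[Full Proof]
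Let $M=e^{n+k_0}y^{n-m}$. Since $\gamma^2(n/3\ell_0)^{3/2}=1/y$, we have, for $k=n-m+\ell$,
\begin{equation}\label{ident}
e^n\frac{2^{-k}}{k!}\gamma^{2\ell}\left(\frac{en}{3\ell}\right)^{3\ell/2}
=M\cdot\frac{e^{-k_0}k_0^k}{k!}\cdot\left(\frac{e\ell_0}\ell\right)^{3\ell/2}.
\end{equation}
The middle factor on the right is at most $1$, and it is $n^{-O(1)}$ when $k=\lceil k_0\rceil$.

For the lower bound, take $k=\lceil k_0\rceil$, so that $\ell=\ell_0+O(1)$. Take $u$ from (\ref{forest}), and let $q=n-u\sim n$. We count graphs consisting of $k$ trees on $u$ vertices in total, together with a complex part whose kernel is cubic and has every edge subdivided at least twice. With $j=\lfloor\sqrt{3\ell n}\rfloor$,
\[
[z^q]Q_\ell\ge c_\ell[z^q]\frac{T^{8\ell}}{(1-T)^{3\ell}}\ge c_\ell\binom{j-5\ell-1}{3\ell-1}[z^q]T^j.
\]
Here $\ell=o(j)$ and $j=o(q)$. Hence the binomial coefficient is $(ej/3\ell)^{3\ell}e^{o(\ell)}$, and
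\[
[z^q]T^j=\frac jq\cdot\frac{q^q}{q!}\cdot\frac{(q)_j}{q^j}=\exp\left(q-\tfrac32\ell+o(\ell)\right).
\]
So $[z^q]Q_\ell\ge e^{q-o(\ell)}\gamma^{2\ell}(en/3\ell)^{3\ell/2}$, and (\ref{forest}) and (\ref{ident}) give
\begin{equation}\label{lower}
p(n,m)\ge n!\,M\exp\left(\tfrac32\ell_0-o(\ell_0)\right).
\end{equation}

For the upper bounds, we may treat each of the $O(n^2)$ pairs $(q,\ell)$ separately. By (\ref{split}), (\ref{crude}) and (\ref{ident}), a pair accounts for at most $n!\,M(C'\ell_0/\ell)^{3\ell/2}$ graphs, where $C'$ is a constant. If $\eta>0$ is a small enough constant, this is at most $n!\,Me^{\ell_0}$ whenever $\ell\notin[\eta\ell_0,\ell_0/\eta]$. Such pairs are negligible by (\ref{lower}).

For the other pairs, use (\ref{upper}) with $\epsilon=\sqrt{3\ell/n}\to0$. Write $I(x)=x\ln x-x+1$. By Lemma~\ref{kernels} and (\ref{ident}), the pair $(q,\ell)$ accounts for at most
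\begin{equation}\label{sharp}
n!\,M\exp\left(\tfrac32\ell_0-\tfrac32\ell_0I(\ell/\ell_0)-\tfrac32\ell\left(1-\tfrac qn\right)+o(\ell_0)\right)
\end{equation}
graphs, uniformly. The function $I$ is convex and vanishes only at $1$, where it has its minimum. Comparing with (\ref{lower}) therefore proves the claims about $\ell$ and $q$. For each remaining claim, it is enough to gain a factor $e^{-\Omega(\ell)}$ in (\ref{sharp}).

For $\lambda$, this factor is supplied by the second part of Lemma~\ref{kernels}.

For $\sigma$, we may now restrict to kernels with $\lambda\ge\lambda_0\ell/2$. Give each graph the weight $\zeta^\sigma$, which replaces the last factor of (\ref{gf}) by $(T^2/(1-\zeta T))^\lambda$. With $\zeta=1+h\epsilon/(1-\epsilon)$, for a constant $h\in(-1,1)$, the value of (\ref{gf}) is multiplied by $(1-h)^{-\lambda}$. Take $h>0$ for the event $\sigma\ge(1+\delta)\lambda/\epsilon$, and $h<0$ for the event $\sigma\le(1-\delta)\lambda/\epsilon$. Markov's inequality gives the extra factor
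\[
(1-h)^{-\lambda}\zeta^{-(1\pm\delta)\lambda/\epsilon}=\exp\big(-\lambda(\ln(1-h)+h+|h|\delta+o(1))\big),
\]
which is $e^{-\Omega(\ell)}$ if $|h|$ is small enough.

For $s$, give each graph the weight $\xi^s$, where $\xi=(1-\frac\epsilon2)/(1-\epsilon)\ge1+\frac\epsilon2$. This replaces every $T$ in (\ref{gf}) by $\xi T=1-\frac\epsilon2$, and so multiplies the bound (\ref{upper}) by at most $8^\ell$. The extra factor for the event $s>\delta n$ is thus at most $8^\ell\xi^{-\delta n}$. This is $e^{-\omega(\ell)}$, because $\epsilon n=3\ell/\epsilon$.
\end{pf}

\begin{Lemma}\label{ratio1}
If $\frac mn\to1$, then $\dfrac{p(n-1,m-1)}{p(n,m)}\sim\dfrac1{en}$ and $\dfrac{p(n,m-1)}{p(n,m)}\sim y$.
\end{Lemma}
\begin{pf}
If $\delta=\delta(n)\to0$ slowly enough, the conclusions of Lemma~\ref{typical} hold with probability $1-O(n^{-2})$. The variables considered below are at most $n$, so the exceptional graphs contribute $o(1)$ to their expectations.

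Given the vertex set and the core of the complex part, its other edges form a uniformly random forest on $q$ vertices with $s$ specified roots. There are $sq^{q-s-1}$ such forests. A given non-root is therefore a leaf with probability $(1-\frac1q)^{q-s-1}=\frac1e+o(1)$, and the expected number of leaves in $P_{n,m}$ is $(1+o(1))\frac ne$. This expectation is exactly $n(n-1)p(n-1,m-1)/p(n,m)$, which proves the first claim.

Let $Y$ count the triangles that are joined to the rest of the graph by exactly one edge, whose other end lies in a complex component once the triangle has been deleted. Choosing the triangle, the rest of the graph and the joining edge, we get
\begin{equation}\label{Y}
\Eb Y=3\binom n3\,\Eb\big[q(P_{n-3,m-4})\big]\frac{p(n-3,m-4)}{p(n,m)}\sim\frac{n^4}2\cdot\frac{p(n-3,m-4)}{p(n,m)}.
\end{equation}
These triangles are precisely the pendant loops that are subdivided exactly twice and have trivial trees at all three of their vertices.

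Condition on the non-complex components, on the vertex set of the core, and on the graph obtained from the core by deleting the vertices that subdivide pendant loops. This fixes $q,\ell,s,\lambda$ and $\sigma$. Each way of writing $\sigma$ as an ordered sum of $\lambda$ non-negative integers corresponds to $(2\lambda+\sigma)!/2^\lambda$ cores. So a given pendant loop is subdivided exactly twice with probability $\frac{\lambda-1}{\sigma+\lambda-1}$. The forest is independent of this choice. Hence the conditional expectation of $Y$ is
\[
\lambda\cdot\frac{\lambda-1}{\sigma+\lambda-1}\cdot\frac{(s-3)(q-3)^{q-s-1}}{sq^{q-s-1}}
\sim\lambda_0\ell_0\sqrt{\frac{3\ell_0}n}\,e^{-3}=\frac{ny}{2e^3},
\]
where we have used Lemma~\ref{typical} and $s\ge3\lambda\to\infty$.

Together with (\ref{Y}), this gives $p(n-3,m-4)/p(n,m)\sim y(en)^{-3}$. By the first claim, $p(n-3,m-4)/p(n-3,m-3)\sim y(n,m)$. Now replace $(n,m)$ by $(n+3,m+3)$ and use Lemma~\ref{yfacts}.
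\end{pf}

\section{Ratios II: The General Case}\label{rat2}

When $a<1$, isolated vertices and leaves both occur linearly often. A cruder estimate for $p(n,m)$ is then enough to determine the ratios. Sharper versions of this estimate can be found in~\cite{kl,kms}, but it follows quickly from the bounds above.

\begin{Lemma}\label{logs}
If $\frac mn\to a\in(0,1)$, then $\ln p(n,m)=m\ln n+\phi(a)n+o(n)$, where $\phi(a)=b\ln\frac e{2b}$ and $b=\min\{a,1-a\}$.
\end{Lemma}
\begin{pf}
Suppose first that $m\ge\frac n2$, and let $k_1=n-m$. By (\ref{split}) and (\ref{crude}),
\[
p(n,m)\le n!\,e^n\frac{2^{-k_1}}{k_1!}\sum_{q,\ell}k_1^{-\ell}(Cn/\ell)^{3\ell/2}=n!\,e^n\frac{2^{-k_1}}{k_1!}\,e^{O(n^{1/3})}.
\]
For the reverse inequality we count forests. Take $u\le2k_1-2<n$ from (\ref{forest}) with $k=k_1-1$. Then
\[
p(n,m)\ge\frac{n!}{k_1!}\,[z^u]U^{k_1-1}\,[z^{n-u}]U\ge n!\,e^n\frac{2^{-k_1}}{k_1!}\,n^{-O(1)}.
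\]
Stirling's formula gives the result.

For $m\le\lceil\frac n2\rceil$, the claimed expression is also the logarithm of the number of all graphs with $n$ vertices and $m$ edges, up to $o(n)$. By the first case, $G_{n,\lceil n/2\rceil}$ is therefore planar with probability $e^{-o(n)}$. This probability can only increase when the number of edges is reduced.
\end{pf}

\begin{Theorem}\label{ratio}
Let $\frac mn\to a\in(0,1]$. Then, for all fixed integers $i$ and $j$,
\[
\frac{p(n-i,m-j)}{p(n,m)}\sim\left(\frac\rho n\right)^iy^{j-i}.
\]
\end{Theorem}
\begin{pf}
By Lemma~\ref{yfacts} and telescoping, it suffices to treat $(i,j)=(1,1)$ and $(0,1)$. By Lemma~\ref{ratio1}, we may assume that $a<1$.

For $h\in\{0,1\}$, let $X$ be the number of vertices of degree $h$ in $P_{n,m}$. Its mean is
\[
N_h(n,m)=n(n-1)^h\,\frac{p(n-1,m-h)}{p(n,m)}.
\]
The expected number of ordered pairs of distinct non-adjacent vertices of degree $h$ is
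\[
n(n-1)(n-2)^{2h}\,\frac{p(n-2,m-2h)}{p(n,m)}\le N_h(n,m)N_h(n-1,m-h),
\]
and there are at most $X$ adjacent ordered pairs. Since $\Eb X^2\ge(\Eb X)^2$, it follows that
\[
N_h(n-1,m-h)\ge N_h(n,m)-2.
\]

Fix a small $\delta>0$ and let $w=\lfloor\delta n\rfloor$. The geometric mean of $N_h(n-i,m-hi)$ over $0\le i<w$ is at least $N_h(n,m)-2w$. The geometric mean over $-w\le i<0$ is at most $N_h(n,m)+2w$. Both products telescope.

To evaluate them, put $\Phi(x_1,x_2)=x_2\ln x_1+x_1\phi(x_2/x_1)$. This is continuously differentiable, since both one-sided derivatives of $\phi$ vanish at $\frac12$. If $n'/n\to x_1$ and $m'/n\to x_2\in(0,x_1)$, then Lemma~\ref{logs} gives $\ln p(n',m')=m'\ln n+n\Phi(x_1,x_2)+o(n)$. So each geometric mean, divided by $n$, tends to $\exp(-\partial_1\Phi-h\,\partial_2\Phi)$ as $n\to\infty$ and then $\delta\to0$, with the derivatives taken at $(1,a)$. Hence $N_h(n,m)/n$ has the same limit.

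The pair $(\partial_1\Phi,\partial_2\Phi)$ equals $(2a,-\ln2a)$ if $a\le\frac12$, and $(1-\ln(2-2a),\ln(2-2a))$ if $a\ge\frac12$. Thus $N_1\sim\rho n$ and $N_1/N_0\sim ny$. The first relation is the case $(1,1)$. The second says that $p(n-1,m-1)/p(n-1,m)\sim y$, which gives the case $(0,1)$.
\end{pf}

\section{Components}\label{cpt}

Our first application makes the results of~\cite{dowejc} on components exact when $m\le(1+o(1))n$. We then find the order of the largest component, which will be needed in Section~\ref{sub}.

\begin{Theorem}\label{components}
Let $H$ be a (fixed) connected planar graph and let $\frac mn\to a\in(0,1]$. Let $X$ be the number of components of $P_{n,m}$ isomorphic to $H$, and put $\nu=\rho^{|H|}y^{r(H)-1}/\aut(H)$.
\begin{enumerate}
\item[(i)] If $H$ is a tree, then $\nu\to\infty$ and $X/\nu\to1$ in probability.
\item[(ii)] If $H$ is unicyclic, then $X$ converges in distribution to a Poisson variable of mean $\nu$.
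\item[(iii)] If $H$ is multicyclic, then $\Pb[X>0]\sim\nu\to0$.
\end{enumerate}
\end{Theorem}
\begin{pf}
For each fixed $j$, Theorem~\ref{ratio} gives
\[
\Eb(X)_j=\frac{(n)_{j|H|}}{\aut(H)^j}\cdot\frac{p(n-j|H|,m-je(H))}{p(n,m)}\sim\nu^j.
\]
Now (i) follows from Chebyshev's inequality, (ii) from the method of moments, and (iii) from $\Eb X-\Eb(X)_2\le\Pb[X>0]\le\Eb X$.
\end{pf}

The next result is known for $a<1$~\cite{kl,kms}. For $a=1$, the order of magnitude of $n-L$ was found in~\cite{kms} when $m\le n+o(n(\ln n)^{-2/3})$. We obtain its asymptotic value without that restriction, by counting cut-edges in the manner of~\cite{msw}.

\begin{Theorem}\label{giant}
Let $\frac mn\to a\in(0,1]$, and let $L$ and $L'$ be the orders of the largest and second largest components of $P_{n,m}$. Then $(n-L)y\to d$, $L/n\to\beta$ and $L'/n\to0$, all in probability.
\end{Theorem}
\begin{pf}
We have $\sum_jj^{j-1}\rho^j/j!=T(\rho)=d$. So, by Theorem~\ref{components}(i), for each $\delta>0$ there is an $N$ such that
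\begin{equation}\label{small}
\text{a.a.s.\ at least $(1-\delta)d/y$ vertices lie in components of order at most $N$.}
\end{equation}
Recall that $d/y=(1-\beta+o(1))n$. If $a\le\frac12$, then $\beta=0$ and the result follows at once. So let $a>\frac12$, in which case $d=1$.

Let $X$ be the number of unordered pairs of vertices in different components. Joining such a pair gives a graph in $\mathcal P(n,m+1)$ with a marked edge. Therefore
\[
\Eb X\le(m+1)\frac{p(n,m+1)}{p(n,m)}\sim\frac{an}y.
\]

Suppose that $a<1$. The sum of the squares of the component orders is $n^2-2X$, and so has mean at least $(1-4a(1-a)-o(1))n^2=(\beta^2-o(1))n^2$. By (\ref{small}), a.a.s.\ this sum is at most $(\beta+2\delta)nL+Nn$, and $L\le(\beta+2\delta)n$. Since $\delta$ is arbitrary, $\liminf\Eb L/n\ge\beta$, and hence $L/n\to\beta$ in probability. The other two claims follow from this and (\ref{small}).

Suppose that $a=1$. Since $X\ge n(n-L)/2$ and $\Eb X=o(n^2)$, we have $L/n\to1$ and $L'/n\to0$ in probability. Also $X\ge L(n-L)$, so (\ref{small}) shows that a.a.s.\ $Xy/n\ge1-2\delta$. As $Xy/n$ is non-negative with mean at most $1+o(1)$, it tends to $1$ in probability. Using $X\ge L(n-L)$ and (\ref{small}) again, we get $(n-L)y\to1$.
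\end{pf}

\section{Subgraphs}\label{sub}

We now come to the main result. Theorem~\ref{ratio} lets us count the copies of a graph that lie in small components, or in small pieces joined to the largest component by a single edge. We shall show that almost all copies are of these two kinds. Throughout this section, $\frac mn\to a\in(0,1]$.

We begin with a general upper bound. It relies on splitting vertices of large degree, an idea also used in~\cite{mr}.

\begin{Lemma}\label{homs}
For every fixed tree $S$, the expected number of homomorphisms from $S$ to $P_{n,m}$ is $O(n)$. For every fixed connected graph $F$, the expected number of copies of $F$ in $P_{n,m}$ is $O(ny^{r(F)})$.
\end{Lemma}
\begin{pf}
We first show that $M_k(n,m):=\Eb\sum_v\deg(v)^k=O(n)$ for each fixed $k$. This is clear for $k=1$, so it is enough to pass from $k$ to $2k$.

For each $G\in\mathcal P(n,m)$ and each vertex $v$, list the neighbours of $v$ in their order around $v$ in a fixed embedding. Choose positions $i_1<\cdots<i_{2k}$ in this list. For $1\le j\le k$, transfer the edges in positions $i_{2j-1},\ldots,i_{2j}$ from $v$ to a new vertex $n+j$, and join $n+j$ to $v$. The result is a graph $G'\in\mathcal P(n+k,m+k)$ in which $v$ is adjacent to each of $n+1,\ldots,n+k$. The pair $(G',v)$ determines both $G$ and the chosen positions. By the symmetry of the labels,
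\[
p(n,m)\,\Eb\sum_v\binom{\deg(v)}{2k}\le p(n+k,m+k)\frac{M_k(n+k,m+k)}{(n+k)_k}.
\]
Theorem~\ref{ratio} gives $p(n+k,m+k)=O(n^k)p(n,m)$, and so $M_{2k}(n,m)=O(n)$.

To specify a homomorphism from $S$, first choose a vertex of $S$ whose image has the largest degree, then that image $v$, and then the other images one edge at a time. There are thus at most $|S|\sum_v\deg(v)^{|S|-1}$ homomorphisms, which proves the first claim.

For the second, let $S$ be a spanning tree of $F$ and let $r=r(F)$. Given a copy of $F$ in $G$, choose an isomorphism $\psi$ from $F$ to this copy, and delete the images of the $r$ edges outside $S$. We obtain a graph $G'\in\mathcal P(n,m-r)$ and a homomorphism $\psi:S\to G'$, and these determine $G$ and the copy. Finally, $p(n,m-r)\sim y^rp(n,m)$.
\end{pf}

From now on, $J$ denotes either a single vertex or a connected planar graph of minimum degree at least two.

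\begin{Definition}\label{shape}
Let $D\ge1$ be an integer. An \emph{unrooted shape} for $J$ is a finite graph $F$ consisting of a distinguished copy of $J$ with a rooted tree planted at each vertex. A \emph{rooted shape} also has a root, at distance exactly $D$ from the distinguished copy. Rooted shapes are only allowed if $\beta>0$. Isomorphisms of shapes must preserve the distinguished copy and the root.

A copy $C$ of $J$ in $G\in\mathcal P(n,m)$ \emph{has shape $F$ at $W\subseteq V(G)$} if $G[W]$, with $C$ distinguished, is isomorphic to $F$, and moreover:
\begin{enumerate}
\item[(a)] if $F$ is unrooted, then no edge leaves $W$;
\item[(b)] if $F$ is rooted, then exactly one edge leaves $W$, it is incident with the root, and $W$ lies in a component of order greater than $\beta n/2$.
\end{enumerate}
We put $\pi(F)=\dfrac{(1-\beta)\rho^{|F|}}{d\aut(F)}$ in case (a), and $\pi(F)=\dfrac{\beta\rho^{|F|}}{\aut(F)}$ in case (b).
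\end{Definition}

The numbers $\pi(F)$ have a probabilistic meaning. Let $J^\circ$ be obtained by planting independent Galton--Watson trees with offspring distribution Poisson$(d)$ at the vertices of $J$. Let $J^*$ be obtained by starting a one-way infinite path at a uniformly random vertex of $J$, and then planting independent Poisson$(1)$ Galton--Watson trees at all vertices of $J$ and of the path. (When $J$ is a single vertex, these are the two trees in the local limit of~\cite{kmloc}.) Let $J^*_D$ be the rooted shape obtained by cutting the path after $D$ edges.

A Poisson$(d)$ Galton--Watson tree is almost surely finite, since $d\le1$. It is isomorphic to a given rooted tree $\tau$ with probability $\rho^{|\tau|}/(d\aut(\tau))$. Note also that $d=1$ whenever $\beta>0$. The orbit--stabiliser theorem therefore gives
\begin{equation}\label{pi}
\pi(F)=\frac{(1-\beta)d^{|J|-1}}{\aut(J)}\Pb[J^\circ\cong F]
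\qquad\text{or}\qquad
\pi(F)=\frac{\beta|J|}{\aut(J)}\Pb[J^*_D\cong F],
\end{equation}
according as $F$ is unrooted or rooted. In particular, $\sum_F\pi(F)=1$ when $J$ is a single vertex.

\begin{Lemma}\label{tame}
Fix $D$ and $N$, consider only shapes of order at most $N$, and let $n$ be large.
\begin{enumerate}
\item[(i)] A copy of $J$ has at most one shape, at a unique set $W$.
\item[(ii)] Let $J_1,\ldots,J_j$ all have $r(J_i)=r$, where $r\ge1$ or $j=1$, and let $F_i$ be a shape for $J_i$. If distinct subgraphs $C_1,\ldots,C_j$ have shapes $F_1,\ldots,F_j$, then their sets $W_i$ are disjoint. The expected number of such tuples in $P_{n,m}$ is
\[
\big(\pi(F_1)\cdots\pi(F_j)+o(1)\big)(ny^r)^j.
\]
\end{enumerate}
\end{Lemma}
\begin{pf}
Let $C$ and $C'$ have rooted shapes at $W$ and $W'$. Suppose that these sets meet, but neither contains the other. Both induce connected graphs, so each contains the edge leaving the other. Then $W\cup W'$ is a component of order at most $2N$, contradicting (b). The same contradiction arises if they are disjoint and joined by an edge. So they are either nested, or disjoint and non-adjacent.

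If $W\subsetneq W'$, then the edge leaving $W$ lies inside $W'$, so the root of $W'$ is outside $W$. It is thus further from $C$ than the root of $W$ is, and so $C\ne C'$. On the other hand, if $W\subseteq W'$ and $r(C)=r(C')\ge1$, then $C$ lies in the core of $G[W']$, which is $C'$. Since $C'$ has no leaves, the equality $r(C)=r(C')$ forces $C=C'$. Unrooted shapes occupy whole components of bounded order, so (i) and the disjointness in (ii) follow.

Let $f=\sum_i|F_i|$, and suppose that $j'$ of the shapes are rooted. Each graph with a tuple as in (ii) is built exactly once by the following steps. First place the shapes on disjoint sets, in $(n)_f/\prod_i\aut(F_i)$ ways. Next choose a planar graph $G'$ on the other vertices, in $p(n-f,m-f-j(r-1)-j')$ ways. Finally join each root to a vertex of $G'$ so that (b) holds. The last step always has at most $n^{j'}$ choices. By Theorem~\ref{giant}, it has $(\beta^{j'}+o(1))n^{j'}$ choices for all but a proportion $o(1)$ of the graphs $G'$. By Theorem~\ref{ratio}, the expectation is
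\[
(1+o(1))\frac{\rho^fy^{j(r-1)}(\beta ny)^{j'}}{\prod_i\aut(F_i)}.
\]
This is the stated value, since $\frac1{ny}\to\frac{1-\beta}d$.
\end{pf}

\begin{Lemma}\label{wild}
Fix $J$ with $r=r(J)\ge1$, and fix $D$ and $\delta>0$. There is an $N$ such that, for large $n$, the expected number of copies of $J$ in $P_{n,m}$ with no shape of order at most $N$ is less than $\delta ny^r$.
\end{Lemma}
\noindent\textbf{Sketch of Proof}
Deleting $r$ edges turns a copy of $J$ into a tree in a graph of $\mathcal P(n,m-r)$. In such a graph, almost every vertex lies in a small tree component or deep inside a small pendant tree. Any copy of $J$ created at one of these vertices has a small shape, and Lemma~\ref{homs} shows that the other vertices contribute little.
\medskip

\begin{pf}[Full Proof]
Call a vertex of $G'\in\mathcal P(n,m-r)$ \emph{good} if, as a copy of the one-vertex graph, it has a shape of order at most $N$ with $D+|J|$ in place of $D$. Call it \emph{bad} otherwise. By Lemma~\ref{tame} and (\ref{pi}), the expected number of bad vertices in $P_{n,m-r}$ is $(\eta_N+o(1))n$, where $\eta_N\to0$ as $N\to\infty$.

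Fix a spanning tree $S$ of $J$ and a vertex $u$ of $S$. As in Lemma~\ref{homs}, encode each pair $(G,C)$, where $C$ is a copy of $J$ in $G$, by a graph $G'\in\mathcal P(n,m-r)$ and an embedding $\psi:S\to G'$. The components of $G$ and $G'$ have the same vertex sets.

We claim that $C$ has a shape of order at most $N$ if $\psi(u)$ is good. This is clear if the shape of $\psi(u)$ is unrooted. Otherwise, $\psi(u)$ has depth $D+|J|$ in a rooted tree $G'[W]$ as in (b). Then $\psi(S)$ is a subtree of $G'[W]$, and its top vertex has depth greater than $D$. Let $W'$ consist of the $D$th ancestor of this top vertex and all descendants of that ancestor. In $G$, the copy $C$ has a rooted shape at $W'$.

Let $h(v)$ be the number of homomorphisms $S\to G'$ that send $u$ to $v$. Then $\sum_vh(v)^2$ counts the homomorphisms from the tree formed by gluing two copies of $S$ at $u$. By Lemma~\ref{homs}, its expectation is at most $An$, where $A$ does not depend on $N$. By the Cauchy--Schwarz inequality, the expectation in the statement is at most
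\[
\frac{p(n,m-r)}{p(n,m)}\,\Eb\sum_{v\text{ bad}}h(v)\le(1+o(1))\,y^r\sqrt{(\eta_N+o(1))n\cdot An}.
\]
This is less than $\delta ny^r$ if $N$ is large enough.
\end{pf}

For a connected planar graph $H$ with non-empty core $J$, define the positive constant
\[
\Lambda(H)=\frac{(1-\beta)d^{|J|-1}\,\Pb[J^\circ\text{ contains }H]+\beta|J|\,\Pb[J^*\text{ contains }H]}{\aut(J)}.
\]
If $H$ has no leaves, then both probabilities equal $1$. If also $a=1$, then $\Lambda(H)=|H|/\aut(H)$.

\begin{Theorem}\label{main}
Let $H$ be a (fixed) connected planar graph with $r=r(H)\ge1$ and core $J$. Let $\frac mn\to a\in(0,1]$, and put $\mu=\Lambda(H)ny^r$. Then
\[
\Pb[P_{n,m}\text{ contains }H]\sim1-e^{-\mu}.
\]
More precisely, let $Z$ be the number of copies of $J$ in $P_{n,m}$ that are the core of some copy of $H$. Then $\Eb Z\sim\mu$. If $\mu\to\mu_0\in(0,\infty)$, then $Z$ converges in distribution to a Poisson variable of mean $\mu_0$. If $\mu\to\infty$, then $Z/\mu\to1$ in probability.
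\end{Theorem}
\begin{pf}
Take $D=|H|$. Every vertex of $H$ is at distance less than $D$ from its core. So a copy of $J$ with shape $F$ is counted by $Z$ if and only if $F$ contains $H$. Likewise, $J^*$ contains $H$ if and only if $J_D^*$ does.

Let $Z_N$ count the copies that contribute to $Z$ and have a shape of order at most $N$. Let $\Lambda_N$ be the sum of $\pi(F)$ over the shapes of order at most $N$ that contain $H$. Then $\Lambda_N\to\Lambda(H)$ as $N\to\infty$, by (\ref{pi}). For fixed $N$ and $j$, Lemma~\ref{tame} gives
\[
\Eb(Z_N)_j=(\Lambda_N^j+o(1))(ny^r)^j,
\]
while Lemma~\ref{wild} gives
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\frac{\Eb[Z-Z_N]}{ny^r}=0.
\]
Hence $\Eb Z\sim\mu$.

In each of the following cases, we let $n\to\infty$ and then $N\to\infty$. If $\mu\to0$, the bounds $\Eb Z_N-\Eb(Z_N)_2\le\Pb[Z>0]\le\Eb Z$ give $\Pb[Z>0]\sim\mu$. If $\mu\to\mu_0$, the method of moments applied to $Z_N$ gives the Poisson limit for $Z$. If $\mu\to\infty$, Chebyshev's inequality for $Z_N$ and Markov's inequality for $Z-Z_N$ give $Z/\mu\to1$. Every subsequence has a further subsequence of one of these three kinds, so $\Pb[Z>0]\sim1-e^{-\mu}$ in general.
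\end{pf}

We may now read off the answer to the problem of~\cite{dowejc}.

\begin{Corollary}\label{threshold}
Let $H$ be a (fixed) connected planar graph with $r=r(H)\ge2$ and core $J$. Let $\frac mn\to1$, and suppose that $(m-n)/n^{1-2/(3r)}\to c\in[-\infty,\infty]$. Then $\Pb[P_{n,m}\text{ contains }H]$ tends to $0$ if $c\le0$, to $1$ if $c=\infty$, and otherwise to
\[
1-\exp\left(-\frac{|J|\,\Pb[J^*\text{ contains }H]}{\aut(J)}\,54^r\left(\frac{3c}{79}\right)^{3r/2}\right).
\]
\end{Corollary}
\begin{pf}
We have $1-\frac2{3r}>\frac35$. So for $0<c<\infty$, Lemma~\ref{yfacts} gives $ny^r\to54^r(3c/79)^{3r/2}$. Since $y$ increases with $m$, it follows that $ny^r\to0$ if $c\le0$, and that $ny^r\to\infty$ if $c=\infty$.
\end{pf}

It remains to consider disconnected graphs. Every fixed forest is a.a.s.\ present, by Theorem~\ref{components}(i), so we may assume that $H$ has a cycle.

\begin{Theorem}\label{disconnected}
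Let $H$ be a (fixed) planar graph, let $r\ge1$ be the largest value of $r(\cdot)$ on its components, and let $H'$ be the union of the components attaining it. Let $\frac mn\to a\in(0,1]$ and $ny^r\to\alpha\in[0,\infty]$. Then $\Pb[P_{n,m}\text{ contains }H]$ tends to $0$ if $\alpha=0$, to $1$ if $\alpha=\infty$, and otherwise to $\Pb[\mathcal L\text{ contains }H']$.

Here $\mathcal L$ is a disjoint union of random graphs. For each isomorphism type $J$ among the cores of the components of $H'$, it includes a Poisson number of samples of $J^\circ$ with mean $\alpha(1-\beta)d^{|J|-1}/\aut(J)$, and a Poisson number of samples of $J^*$ with mean $\alpha\beta|J|/\aut(J)$. All of these choices are independent.
\end{Theorem}
\begin{pf}
The case $\alpha=0$ follows from Lemma~\ref{homs}. Take $D=|H|$. If a component $H_i$ has $ny^{r(H_i)}\to\infty$, then the largest number of disjoint copies of $H_i$ tends to infinity in probability. For trees this is Theorem~\ref{components}(i). Otherwise it follows from the proof of Theorem~\ref{main}, since the copies counted by $Z_N$ lie in disjoint sets $W$. This deals with $\alpha=\infty$. As $y\to0$, it also allows us to replace $H$ by $H'$ when $0<\alpha<\infty$.

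In that case, Lemma~\ref{tame} shows that the numbers of copies with the various shapes $F$ of order at most $N$ converge jointly to independent Poisson variables with means $\alpha\pi(F)$, and that their sets $W$ are disjoint. By Lemma~\ref{wild}, the probability that some copy of a relevant core has no such shape is arbitrarily small when $N$ is large. Outside this event, $P_{n,m}$ contains $H'$ if and only if the disjoint union of these shapes does. Now let $N\to\infty$ and use (\ref{pi}).
\end{pf}

\section{Colourings \& Surfaces}\label{col}

By Corollary~\ref{threshold}, $K_4$ appears when $m-n$ has order $n^{7/9}$. (We believe that this exponent was first predicted in the concluding remarks of~\cite{kl}.) We shall now see that $K_4$ is the first obstruction to $3$-colourability. Other obstructions may be arbitrarily large, so we need a deterministic lemma.

\begin{Lemma}\label{dense}
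There is a constant $N$ such that every connected planar graph $F\ne K_4$ of minimum degree at least three has a connected subgraph $F'$ with $|F'|\le N$ and $r(F')\ge4$.
\end{Lemma}
\begin{pf}
Let $R=31$ and $N=10(2R+1)$. Since $r(F)\ge|F|/2+1>3$, we may assume that $|F|>N$. Choose a maximal set of vertices at pairwise distances greater than $2R$, say of size $k$. A breadth-first search from all of them at once partitions $V(F)$ into $k$ trees of depth at most $2R$. Each tree contains the ball of radius $R$ about its root, so $k\le|F|/R$.

Suppose that some tree spans four further edges, or that two trees are joined by five edges. Then these edges, together with the paths from their ends to the roots, form a suitable $F'$. Suppose instead that neither happens. Contracting the trees preserves planarity, so at most $3k$ pairs of trees are adjacent. Hence $e(F)\le|F|+3k+12k<\frac32|F|$, contradicting the minimum degree.
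\end{pf}

\begin{Theorem}\label{colour}
For any $m(n)\le3n-6$,
\[
\Pb[P_{n,m}\text{ is $3$-colourable}]=\exp(-ny^3/6)+o(1).
\]
In particular, if $m=n+(c+o(1))n^{7/9}$ with $c\ge0$, then this probability tends to $\exp\big(-\frac{54^3}6(\frac{3c}{79})^{9/2}\big)$.
\end{Theorem}
\begin{pf}
We may assume that $\frac mn\to a\in[0,3]$ and $ny^3\to\alpha\in[0,\infty]$. If $a=0$, then $\alpha=0$ and $P_{n,m}$ is a.a.s.\ a forest. If $a>1$, then $\alpha=\infty$ and $P_{n,m}$ a.a.s.\ contains $K_4$, by~\cite{dowejc}.

Let $a\in(0,1]$. By Theorem~\ref{main}, the probability that there is no $K_4$ tends to $e^{-\alpha/6}$ (note that $\alpha>0$ forces $a=1$). This suffices if $\alpha=\infty$. Otherwise $ny^4\to0$, so by Lemmas~\ref{homs} and~\ref{dense}, a.a.s.\ every connected subgraph of minimum degree at least three is a $K_4$. Every graph that is not $3$-colourable has a connected subgraph of minimum degree at least three, and the result follows.
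\end{pf}

Finally, our arguments apply on other surfaces.

\begin{Theorem}\label{surfaces}
Fix $g\ge0$, and replace $\mathcal P(n,m)$ by the class of graphs on $\{1,\ldots,n\}$ with $m$ edges that embed on the orientable surface of genus $g$. Then Theorems~\ref{ratio}, \ref{components}, \ref{giant}, \ref{main}, \ref{disconnected} and~\ref{colour} and Corollary~\ref{threshold} hold with the same constants, where $H$ is still required to be planar.
\end{Theorem}
\begin{pf}
Theorem 1.2 of~\cite{fkms} gives $c_\ell\sim C_g\ell^{5g/2-7/2}\gamma^{2\ell}$ with the same $\gamma$, so again $c_\ell=\gamma^{2\ell+o(\ell)}$. Apart from this, Sections~\ref{ker}--\ref{sub} use only that the class is closed under the following operations: taking minors, subdividing edges, splitting a vertex along an embedding, adding a planar component, and joining two components by an edge. All of these preserve embeddability on the surface, the last because genus is additive over blocks.

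In Lemma~\ref{dense}, the bound $3k$ on the number of adjacent pairs becomes $(3+6g)k$, and we take $R=31+48g$. In Theorem~\ref{colour}, the case $a>1$ follows from the result of~\cite{dks} that every fixed connected planar graph is a.a.s.\ present when $\liminf\frac mn>1$.
\end{pf}

This answers the question in~\cite{dks} about planar multicyclic subgraphs. It also settles the two cases left open there for components, namely trees and planar multicyclic graphs when $n+\Omega(n(\ln n)^{-2/3})\le m\le n+o(n)$. We have not resolved the other subgraph question of~\cite{dks}, which asks whether a fixed non-planar graph is a.a.s.\ absent for every $m(n)$.

\begin{thebibliography}{99}
\bibitem{dowejc} C.~Dowden, The evolution of uniform random planar graphs, \emph{Electron. J. Combin.} 17 (2010), R7.
\bibitem{dow} C.~Dowden, \emph{Uniform random planar graphs with degree constraints}, doctoral thesis, arXiv:1307.5727.
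\bibitem{dks} C.~Dowden, M.~Kang and P.~Spr\"ussel, The evolution of random graphs on surfaces, \emph{SIAM J. Discrete Math.} 32 (2018); arXiv:1709.00864.
\bibitem{fkms} W.~Fang, M.~Kang, M.~Mo\ss hammer and P.~Spr\"ussel, Cubic graphs and related triangulations on orientable surfaces, \emph{Electron. J. Combin.} 25 (2018); arXiv:1603.01440.
\bibitem{ger} S.~Gerke, C.~McDiarmid, A.~Steger and A.~Wei\ss l, Random planar graphs with $n$ nodes and a fixed number of edges, \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms} (2005), 999--1007.
\bibitem{gim} O.~Gim\'enez and M.~Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.
\bibitem{jklp} S.~Janson, D.~E.~Knuth, T.~\L uczak and B.~Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993), 233--358.
\bibitem{kl} M.~Kang and T.~\L uczak, Two critical periods in the evolution of random planar graphs, \emph{Trans. Amer. Math. Soc.} 364 (2012), 4239--4265.
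\bibitem{kmcyc} M.~Kang and M.~Missethan, Longest and shortest cycles in random planar graphs, arXiv:2006.09697.
\bibitem{kmloc} M.~Kang and M.~Missethan, Local limit of sparse random planar graphs, arXiv:2101.11910.
\bibitem{kms} M.~Kang, M.~Mo\ss hammer and P.~Spr\"ussel, Phase transitions in graphs on orientable surfaces, \emph{Random Structures Algorithms} 56 (2020), 1117--1170.
\bibitem{mr} C.~McDiarmid and B.~Reed, On the maximum degree of a random planar graph, \emph{Combin. Probab. Comput.} 17 (2008), 591--601.
\bibitem{msw} C.~McDiarmid, A.~Steger and D.~J.~A.~Welsh, Random planar graphs, \emph{J. Combin. Theory Ser. B} 93 (2005), 187--205.
\end{thebibliography}

\end{document}
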